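\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\bf A SHARP BOUND FOR THE CAPTURE OF RESONANCES BY THRESHOLDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A lower bound is derived for the probability that a threshold captures a pole when bare masses are varied. It holds for any number of confined states and open decay channels, with form factors and exchange forces. The only input is the position $k_0$ of a pole of the averaged amplitude. A true pole then lies within momentum $\kappa$ of threshold with probability at least $1-(4/\pi)\arctan(|k_0|/\kappa)$, and this cannot be improved. For a periodic tower of confined states, a converse shows that $|k_0|$ is the scale at which capture sets in.
\end{abstract}

\section{Introduction}

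The $f_0(980)$, $a_0(980)$ and $X(3872)$ all sit at S-wave thresholds. Bugg \cite{Bugg,Jphysg} argued that this is no accident, because the dispersive cusp of the opening channel pulls a pole towards itself. He tested the idea by a numerical scan of one resonance formula. With the couplings of $f_0(980)$ held fixed, the pole stayed near the $KK$ threshold while the bare mass moved by several hundred MeV.

This leaves open how often capture occurs, and whether it survives the addition of further confined states and decay channels. Both questions are addressed here by one inequality. Table 1 shows what it guarantees.

\begin{table}[htb]
\begin{center}
\begin{tabular}{lcccc}
\hline
$\kappa^2/|k_0|^2$ & 4 & 10 & 25 & 100\\\hline
Any number of open channels & 0.40 & 0.61 & 0.74 & 0.87\\
Tower with no open channel & 0.70 & 0.80 & 0.87 & 0.93\\\hline
\end{tabular}
\caption{Least probability of a pole with $|s-s_{thr}|\le\kappa^2$, rounded down, from Eqs.~(\ref{main}) and (\ref{elastic}).}
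\end{center}
\end{table}

Put $s=s_{thr}+k^2$, and call the opening channel number 1. For equal masses, $k$ is twice the centre of mass momentum. The denominator of Ref.~\cite{Bugg}, with the bare mass squared shifted by $\lambda$, is
\begin{equation}
D=M^2+\lambda-s-\sum_c g_c^2\,\Pi_c . \label{one}
\end{equation}
Here $\Pi_c$ is the loop function of channel $c$. Above its threshold $\im\Pi_c=\rho_c$, the phase space times the square of a form factor. The coupled-channel generalisation is
\begin{equation}
T=(1-K\Pi)^{-1}K,\qquad K=B(s)+g(s)\,[A(s)+\lambda]^{-1}g(s)^T. \label{T}
\end{equation}
The matrix $A$ has the $M_j^2-s$ of the confined states on its diagonal, and may include mixing. Exchange forces supply $B$ and may also dress $A$ and $g$. For real $s$ all three are real, and $A$ and $B$ are symmetric.

Poles will be sought in the half-disc
\begin{equation}
H=\{k:\ |k|\le\kappa,\ \re k\le0\}.
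\end{equation}
Its diameter $I$ runs from $-i\kappa$ to $i\kappa$, and is where bound and virtual states lie when no channel is open. With open channels, the upper half of $H$ is on sheet II, like $f_0(980)$, and the lower half is on sheet IV.

Only two properties of Eq.~(\ref{T}) are needed. For a matrix $X$, write $\im X=(X-X^\dagger)/2i$.
\begin{itemize}
\item[(i)] $K(k,\lambda)$ and $\Pi(k)$ are meromorphic for all $\lambda$ and for $k$ in a neighbourhood of $H$, and $\det(1-K\Pi)$ does not vanish identically.
\item[(ii)] For $k$ on $I$ and $\im\lambda<0$, both $\im K\ge0$ and $\im\Pi\ge0$ wherever they are finite.
\end{itemize}
Property (i) requires $H$ to stay clear of left-hand cuts and other thresholds. To check (ii), note that $s$ is real on $I$. Then $\im(A+\lambda)^{-1}\ge0$, and every other channel has $\im\Pi_c=\rho_c$ or 0. The function $\Pi_1$ is real on the upper half of $I$. It is also real on the lower half, because
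\begin{equation}
\Pi_1(k)-\Pi_1(-k)=2i\rho_1(k) \label{disc}
\end{equation}
and $\rho_1$ is odd in $k$ with real Taylor coefficients.

Now let $\lambda$ be distributed with a Lorentzian weight of any centre $\lambda_0$ and half-width $\Delta>0$:
\begin{equation}
\langle F\rangle=\frac{\Delta}{\pi}\int_{-\infty}^{\infty}
\frac{F(\lambda)\,d\lambda}{(\lambda-\lambda_0)^2+\Delta^2}. \label{lor}
\end{equation}
At physical energies, the average of the elastic amplitude is its value at $\lambda_*=\lambda_0-i\Delta$. This is the basis of the optical model \cite{FPW}, so $T(k,\lambda_*)$ will be called the optical amplitude. The main result is that its poles force poles of the true amplitude.

\medskip\noindent{\bf Theorem 1.} {\it Assume (i) and (ii), and let an element $T_{ab}(k,\lambda_*)$ have a pole at a point $k_0$ inside $H$. The probability $P$ that, for real $\lambda$, the same element has a pole in $H$ obeys}
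\begin{equation}
P\ \ge\ \omega(k_0)\equiv\frac2\pi\arctan\frac{\kappa^2-|k_0|^2}{2\kappa\,|\re k_0|}
\ \ge\ 1-\frac4\pi\arctan\frac{|k_0|}{\kappa}. \label{main}
\end{equation}
{\it More generally, let $T_{ab}(k,\lambda_*)$ have distinct poles $k_1,\dots,k_r$ inside $H$. If $n(\lambda)$ counts the poles in $H$ for real $\lambda$, with their orders, then}
\begin{equation}
\langle\min(n,r)\rangle\ \ge\ \omega(k_1)+\dots+\omega(k_r). \label{many}
\end{equation}

Section 2 gives the proof and Section 3 some examples. Section 4 shows that $\omega$ is the best possible function, and Section 5 gives the converse.

A version without probabilities follows at once. A set of total length $W$ has Lorentzian weight at most $(2/\pi)\arctan(W/2\Delta)$. The values of $\lambda$ giving a pole in $H$ therefore fill a total length
\begin{equation}
W\ \ge\ \Delta\,\frac{\kappa^2-|k_0|^2}{\kappa\,|\re k_0|}. \label{range}
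\end{equation}

There is a long history of related work. Barker \cite{Barker} traced an excess of nuclear levels near thresholds to the energy dependence of the level shift. Oko\l owicz, P\l oszajczak and Nazarewicz \cite{OPN} find states aligned with thresholds in continuum shell model calculations. Dong, Guo and Zou \cite{DGZ} show that S-wave attraction produces a threshold structure, taking the scattering lengths as given.

Two results are closest to the present one. Hanhart and Nefediev \cite{HN}, following Ref.~\cite{HHN}, couple many confined states to a single channel. They show that one molecular pole emerges in the limit of infinite coupling, and follow the poles numerically at finite coupling. Secondly, the elastic scattering length has a Cauchy distribution when a short-range parameter is varied. This goes back to Gribakin and Flambaum \cite{GF}, was put in general form by Aizenman and Warzel \cite{AW}, and has been applied to dense Feshbach spectra by Pyrkh et al.~\cite{Pyrkh}.

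Neither result covers open decay channels, which $f_0(980)$ and $a_0(980)$ certainly have. With such channels the scattering length is complex and the Cauchy law is lost. Poles also leave the imaginary axis, so they cannot be located by a change of sign. Theorem 1 needs neither of these tools, and it holds at finite coupling.

\section{Why the pole cannot escape}

The idea is to follow the optical pole as $\lambda$ moves from $\lambda_*$ to the real axis. Unitarity forbids the pole to cross $I$, so it can be lost only through the semicircle. The chance of this is controlled by the maximum principle.

Two classical ideas are borrowed. The subharmonic dependence of spectra on a complex parameter is due to Vesentini and S\l odkowski \cite{Ves}. The comparison of harmonic measures goes back to L\"owner \cite{Lowner}, and was used by Davis \cite{Davis} to obtain a sharp inequality for conjugate functions. The facts needed about subharmonic functions are in Ref.~\cite{Ransford}.

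\subsection{The diameter is a barrier}

Choose a convex neighbourhood $U$ of $H$ on which (i) holds. On the convex domain $U\times\mathbb C$, a meromorphic function is a quotient of holomorphic functions with only isolated common zeros \cite{Hormander}. Write $T_{ab}=N/d$ in this way. Apart from countably many $\lambda$, the poles of $T_{ab}$ in $k$ are exactly the zeros of $d$.

For any vector $x$, put $v=Tx$ and $y=x+\Pi v$. Equation (\ref{T}) gives $v=Ky$, so $x^\dagger v=y^\dagger Ky-v^\dagger\Pi^\dagger v$. Hence
\begin{equation}
\im (x^\dagger Tx)=y^\dagger(\im K)\,y+v^\dagger(\im\Pi)\,v. \label{flux}
\end{equation}

Call $k$ exceptional if $K$, $\Pi$ or $(1-K\Pi)^{-1}$ is singular there for all $\lambda$, or if $N$ and $d$ have a common zero at that $k$. There are only countably many such points. Take any other $k$ on $I$. By (ii) and Eq.~(\ref{flux}), $x^\dagger Tx$ is a meromorphic function of $\lambda$ whose imaginary part is non-negative in the lower half-plane. It has no pole there, since near a pole the imaginary part takes both signs. This holds for all $x$, so no element of $T$ has a pole, and $d(k,\lambda)\ne0$ for $\im\lambda<0$.

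It remains to treat the exceptional points. If $d(k',\lambda)$ vanishes for all $\lambda$ at some $k'$ on $I$, divide $d$ by the highest possible power of $k-k'$. There are finitely many such $k'$. This step discards fixed poles on $I$, so it can only lower the count $n$, and it leaves the zeros inside $H$ alone.

After the division, suppose $d(k',\lambda')=0$ with $k'$ on $I$ and $\im\lambda'<0$. By Rouch\'e's theorem, $d(k,\lambda)$ has a zero in $\lambda$ close to $\lambda'$ for every $k$ close to $k'$. Some of these $k$ lie on $I$ and are not exceptional, which is a contradiction. Therefore
\begin{equation}
d(k,\lambda)\neq0\qquad\hbox{for all }k\in I,\ \im\lambda<0. \label{barrier}
\end{equation}

\subsection{A subharmonic function of the bare mass}

For $\re k<0$, let $\Theta(k)$ be the angle subtended at $k$ by $I$. It is harmonic, lies between 0 and $\pi$, and exceeds $\pi/2$ exactly inside $H$. The function
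\begin{equation}
\omega(k)=\max\{0,\ 2\Theta(k)/\pi-1\} \label{omega}
\end{equation}
is thus continuous and subharmonic in the left half-plane, with $0\le\omega<1$. Inside $H$ it is the harmonic measure of $I$. It agrees there with Eq.~(\ref{main}), since $\tan(\pi-\Theta)=2\kappa|\re k|/(\kappa^2-|k|^2)$.

For $\im\lambda<0$, the function $d(\cdot,\lambda)$ has finitely many zeros in $H$, and by Eq.~(\ref{barrier}) all have $\re k<0$. Evaluate $\omega$ at these zeros, counted with multiplicity. Let $u(\lambda)$ be the sum of the $r$ largest values, or of all of them if there are fewer than $r$. Then $0\le u\le r$.

To see that $u$ is subharmonic, fix $\lambda'$ in the lower half-plane. Surround each zero of $d(\cdot,\lambda')$ in $H$ by a small disc lying in $U$ and in $\re k<0$. For $\lambda$ near $\lambda'$, all zeros in $H$ lie in these discs. By the theorems of Weierstrass and Puiseux, there is an integer $\ell\ge1$ such that, with $\lambda=\lambda'+\xi^\ell$, the zeros in the discs are holomorphic functions $q_j(\xi)$. Those which move outside $H$ have $\omega=0$. Hence
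\begin{equation}
u(\lambda'+\xi^\ell)=\max_{|J|\le r}\ \sum_{j\in J}\omega\big(q_j(\xi)\big).
\end{equation}
The right-hand side is a maximum of finitely many continuous subharmonic functions of $\xi$. Its mean over $|\xi|=\delta$ is the mean of $u$ over $|\lambda-\lambda'|=\delta^\ell$. So $u$ is continuous and obeys the local sub-mean inequality, and is therefore subharmonic.

\subsection{Return to real masses}

Take a real $\lambda$ outside the countable set of Section 2.1. The set $H$ is compact, so a small enough change of $\lambda$ cannot increase the number of zeros of $d$ in $H$. Each zero contributes less than 1 to $u$. Thus
\begin{equation}
\limsup_{\eta\to0^+}u(\lambda-i\eta)\le\min(n(\lambda),r).
\end{equation}
A bounded subharmonic function on a half-plane is at most the Poisson integral of its boundary values. Apply this to $\im\lambda\le-\eta$ and let $\eta\to0$, using Fatou's lemma. The Poisson kernel at $\lambda_*$ is the weight in Eq.~(\ref{lor}), so
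\begin{equation}
u(\lambda_*)\le\langle\min(n,r)\rangle .
\end{equation}
The optical poles are zeros of $d(\cdot,\lambda_*)$, so $u(\lambda_*)\ge\sum_j\omega(k_j)$. This proves Eq.~(\ref{many}). The case $r=1$ is the first inequality of Eq.~(\ref{main}), and the second follows from $|\re k_0|\le|k_0|$. \hfill$\Box$

\medskip
The centre of $H$ played no part in the proof. It may be moved to any point of the imaginary axis, provided (i) and (ii) hold for the new half-disc.

\section{Examples}

\subsection{A single resonance}

Consider Eq.~(\ref{one}) with any analytic form factors. Choose a physical momentum $t$ with $0<t<\kappa$, and solve $D=0$ for $\lambda$ at $k=-t$. By Eq.~(\ref{disc}), $\im\Pi_1(-t)=-\rho_1(t)$. The solution therefore has
\begin{equation}
\Delta=g_1^2\rho_1-\sum_{c>1}g_c^2\rho_c ,
\end{equation}
with all terms evaluated at $s=s_{thr}+t^2$. This is positive whenever the new channel provides more than half of the width at that energy. Equation (\ref{range}) then shows that there is a pole in $H$ over a range of $M^2$ of at least
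\begin{equation}
\Big(g_1^2\rho_1-\sum_{c>1}g_c^2\rho_c\Big)\Big(\frac\kappa t-\frac t\kappa\Big).
\end{equation}
Only partial widths at one physical energy appear, and no dispersion integral has to be evaluated.

\subsection{A black S-wave}

There is a similar criterion for any number of confined states. Let $\Pi$ be diagonal, and let everything except $\Pi_1$ depend on $k$ only through $s$. Then $1/T_{11}+\Pi_1$ is even in $k$. By Eq.~(\ref{disc}),
\begin{equation}
S_{11}(k)\equiv1+2i\rho_1T_{11}(k)=T_{11}(k)/T_{11}(-k),
\end{equation}
so $S_{11}(k)S_{11}(-k)=1$. If the optical $S_{11}$ vanishes at a physical momentum $t<\kappa$, there is an optical pole at $k_0=-t$. Hence
\begin{equation}
P\ge1-(4/\pi)\arctan(t/\kappa).
\end{equation}
An averaged S-wave which becomes completely absorbing just above threshold thus makes a nearby pole probable, whatever the underlying levels are.

\subsection{A tower of confined states}

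For a tower, the arbitrary width $\Delta$ can be removed. Let $K$ be a meromorphic function of $s-\lambda$, with $\im K\ge0$ in the upper half-plane. Take
\begin{equation}
\Pi={\rm diag}(b+ik,\ \Pi_2,\ \Pi_3,\dots), \label{const}
\end{equation}
where $b$ is real and the other $\Pi_c$ are constants with $\im\Pi_c\ge0$. The term $ik$ is the cusp, and $b$ is the height of $\re\Pi_1$ at threshold. Then
\begin{equation}
T_{11}=\frac{R(s-\lambda)}{1-ikR(s-\lambda)},\qquad R=\big[(1-K\Pi(0))^{-1}K\big]_{11}.
\end{equation}

Suppose the tower has a strength function, in the sense that $R(E+i\Delta)\to\bar R$ as $\Delta\to\infty$, uniformly for bounded complex $E$, with $\im\bar R>0$. By Hurwitz's theorem, the optical amplitude has a pole tending to
\begin{equation}
k_0=-i/\bar R ,
\end{equation}
which lies in the left half-plane. This pole is due to the cusp, since without the term $ik$ the limiting amplitude would be constant. For $\kappa>|k_0|$, Theorem 1 gives
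\begin{equation}
\liminf_{\Delta\to\infty}P\ge\omega(k_0). \label{tower}
\end{equation}

The levels may also be random, with a law invariant under shifts and with the limit $\bar R$ holding almost surely. The expectation of $P$ is then the probability of a pole at fixed $\lambda$, whatever $\Delta$ is. By Fatou's lemma this probability is at least $\omega(k_0)$, for any level statistics.

\subsection{Periodic towers}

Let $m$ levels, with arbitrary positions and real coupling vectors $g_j$, repeat with period $L$ in $s$. The level density is $\nu=m/L$, and with a constant real symmetric $B$,
\begin{equation}
K=B+\frac\pi L\sum_{j=1}^m g_jg_j^T\,C_j,\qquad
C_j=\cot\frac{\pi(M_j^2+\lambda-s)}{L}=i\,\frac{z_j+z}{z_j-z}. \label{periodic}
\end{equation}
Here $z=e^{2\pi i(k^2-\lambda)/L}$ and $z_j=e^{2\pi i(M_j^2-s_{thr})/L}$. From now on $R$ is regarded as a rational function of $z$, so that $\bar R=R(0)$. As $\Delta\to\infty$, the weight (\ref{lor}) folded onto one period becomes flat. Equation (\ref{tower}) then bounds the fraction of a period over which a pole is captured.

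Take for instance $B=0$ and $\Pi_c=i\rho_c$ for $c>1$. Form a matrix with columns $(\pi/L)^{1/2}g_j$. Call its first row $\gamma$ and the remaining rows $G$, and let $\rho$ be the diagonal matrix of the $\rho_c$. Setting $C_j=i$ gives
\begin{equation}
k_0=ib-\frac1a,\qquad a=\gamma\,(1+G^T\rho\,G)^{-1}\gamma^T .
\end{equation}
The largest eigenvalue of $G^T\rho G$ is at most its trace. With bars denoting means over the levels, it follows that
\begin{equation}
\frac1a\ \le\ \frac{1}{\overline{g_1^2}}\Big(\frac1{\pi\nu}+\sum_{c>1}\overline{g_c^2}\,\rho_c\Big). \label{abound}
\end{equation}
If the couplings to channel 1 are uncorrelated with the others, so that $G\gamma^T=0$, then $a=\pi\nu\,\overline{g_1^2}$ exactly. The open channels then drop out of the bound, however broad they make the levels.

Now centre the half-disc on $ib$. For $\kappa a>1$, a pole lies within $\kappa$ of that point with probability at least $1-(4/\pi)\arctan(1/\kappa a)$. If $b>\kappa$, the whole half-disc is on sheet II. With one channel and $a\to\infty$, the pole tends to $ib$, which is the molecular pole of Hanhart and Nefediev \cite{HN}. The bound gives the rate of approach and extends the result to open channels.

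\subsection{No open channels}

For comparison, take a periodic tower with channel 1 alone. Write $R$ as a ratio $q/p$ of real entire functions of $s$ without common zeros. The denominator $p-ikq$ is real on $I$, and the product of its values at $k=\pm i\kappa$ is $p^2-\kappa^2q^2$. So there is a pole on $I$ whenever $|R|>1/\kappa$ at $s=s_{thr}-\kappa^2$.

By the Cauchy law \cite{AW}, this happens with probability $\Theta(k_0)/\pi$. For $\kappa>|k_0|$, therefore,
\begin{equation}
P\ge\tfrac12\big(1+\omega(k_0)\big). \label{elastic}
\end{equation}
Equality is approached as $L\to\infty$ with $R(z)$ fixed, since $R$ then hardly varies across $H$. At given $k_0$, open channels can thus at most double the worst-case probability of a miss. The next section shows that they can indeed double it.

\section{Can the bound be improved?}

It cannot, even if poles in the right half of the disc are also counted.

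\medskip\noindent{\bf Theorem 2.} {\it For every $k_0$ inside $H$ and every $\delta>0$, there is a periodic tower with finitely many open channels and $-i/\bar R=k_0$, for which $T_{11}$ has a pole in $|k|\le\kappa$ over less than a fraction $\omega(k_0)+\delta$ of the period.}

\medskip
Choose $\kappa'=\kappa+3\eta$ so close to $\kappa$ that the function $\omega'$ for radius $\kappa'$ obeys $\omega'(k_0)<\omega(k_0)+\delta$. Let $f$ map the unit disc conformally onto the half-disc of radius $\kappa'$, with $f(0)=k_0$. It extends continuously to the boundary. Harmonic measure is conformally invariant, so $|f|=\kappa'$ on a closed arc $\Gamma$ which makes up a fraction $1-\omega'(k_0)$ of the unit circle.

Choose $\tau<1$ such that $|f(\tau^2z)-f(z)|<\eta$ for $|z|\le1$. The function $h(z)=-i/f(\tau z)$ is analytic on the closed unit disc and has $\im h>0$. Schwarz's formula gives
\begin{equation}
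h(\tau z)=\re h(0)+i\int_0^{2\pi}\frac{e^{i\theta}+\tau z}{e^{i\theta}-\tau z}\,
\im h(e^{i\theta})\,\frac{d\theta}{2\pi}.
\end{equation}
Divide the circle into $m$ equal arcs, and concentrate the weight $w_j>0$ of each arc at its midpoint $z_j$. This defines
\begin{equation}
R(z)=\re h(0)+i\sum_{j=1}^m w_j\,\frac{z_j+\tau z}{z_j-\tau z}. \label{Rex}
\end{equation}
It has $R(0)=-i/k_0$ exactly. For large $m$, $-i/R(z)$ is within $\eta$ of $f(\tau^2z)$ on the closed disc. Hence $|R|<1/\kappa$ on $\Gamma$, and by continuity on a neighbourhood of $\Gamma$.

This $R$ comes from a tower of the form (\ref{periodic}). With $\beta=(1-\tau)/(1+\tau)$, one has the identity
\begin{equation}
i\,\frac{z_j+\tau z}{z_j-\tau z}=i\beta+\frac{(1-\beta^2)\,C_j}{1-i\beta C_j}.
\end{equation}
Take $b=0$ and $\Pi_c=i$ for all open channels. Couple level $j$ to channel 1 with $\pi g^2/L=w_j(1-\beta^2)$, and to an open channel of its own with $\pi g^2/L=\beta$. Eliminating that channel contributes $w_j(1-\beta^2)C_j/(1-i\beta C_j)$ to $R$. The constant $i\beta\sum_jw_j$ is supplied by one more open channel, coupled only through $B_{1c}=(\beta\sum_jw_j)^{1/2}$. Finally, $B_{11}=\re h(0)$.

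Now make $L$ large with $R(z)$ fixed. For $|k|\le\kappa$, the point $z$ is then uniformly close to $e^{-2\pi i\lambda/L}$. Whenever the latter lies on $\Gamma$, one has $|kR|<1$ throughout the disc, and $T_{11}$ has no pole there. Capture therefore occurs over at most a fraction $\omega'(k_0)$ of the period. \hfill$\Box$

\medskip
Equation (\ref{tower}) was deduced from Theorem 1. It follows that no larger continuous function can replace $\omega$ in that theorem either.

\section{When is a resonance captured?}

So far it has been shown that capture is likely for $\kappa\gg|k_0|$. For periodic towers it is unlikely for $\kappa\ll|k_0|$, apart from chance coincidences with bare levels. In this section $n$ counts the poles of $T_{11}$ in the full disc $|k|\le\kappa$. Probabilities and averages refer to a flat distribution of $\lambda$ over one period.

\medskip\noindent{\bf Theorem 3.} {\it Consider Eqs.~(\ref{const}) and (\ref{periodic}) with $\im\bar R>0$, and put $x=\kappa/|k_0|$. Then}
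\begin{align}
{\rm Prob}(n\ge1)&\le 2.6\,x+11\,\nu\kappa^2, \label{up}\\
{\rm Prob}(n=1)&\ge 1-3.5/x-11\,\nu\kappa^2\qquad(x>1). \label{unique}
\end{align}

Each level enters $K$ through a matrix of rank one, so $\det(1-K\Pi)$ is of at most first degree in each $C_j$. Also $\det(1-K\Pi)=(1-ikR)\det(1-K\Pi(0))$. Hence $R=q(z)/p(z)$, with coprime polynomials of degree at most $m$. The poles of $T_{11}$ are the zeros in $k$ of $d=p-ikq$. Equation (\ref{flux}) and $\im\bar R>0$ give $\im R>0$ for $|z|<1$, so $p$ has no zero there.

At fixed $k$, averaging over $\lambda$ means averaging over the circle $|z|=\exp(-2\pi\,\im k^2/L)$. By Jensen's formula, the mean of $\log|p-ikq|$ over a circle increases with the radius, with slope at most $m$ in $\log|z|$. It is therefore at least the value at $z=0$, and at most the mean over the unit circle plus $m\log^+|z|$. Here $\log^+y=\max(0,\log y)$.

Put $\tilde k=|\re k|+i\,\im k$. On the unit circle $\im(qp^*)\ge0$, which gives $|p-ikq|\le|p-i\tilde kq|$. The polynomial $p-i\tilde kq$ has no zero in $|z|<1$, because a zero would need $\im R=-\re\tilde k/|k|^2\le0$. Its logarithmic mean over the unit circle thus equals its value at $z=0$. Since $q(0)/p(0)=-i/k_0$, these statements combine into
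\begin{equation}
\log\Big|1-\frac{k}{k_0}\Big|\ \le\ \Big\langle\log\Big|\frac{d}{p(0)}\Big|\Big\rangle\ \le\
\log\Big|1-\frac{\tilde k}{k_0}\Big|+2\pi\nu\max(0,-\im k^2). \label{sandwich}
\end{equation}

Next average Eq.~(\ref{sandwich}) over $|k|=\kappa$. The middle term vanishes at $k=0$. By Jensen's formula in $k$, its average is
\begin{equation}
F(\kappa)=\Big\langle\sum_{\rm poles}\log^+(\kappa/|k_j|)\Big\rangle .
\end{equation}
The left side gives $\log^+x$, and the last term gives $2\nu\kappa^2$. In the remaining term, expand the logarithm in powers of $x$, or in powers of $1/x$ after extracting $\log x$. Over a semicircle, the mean of $e^{i\ell\theta}$ vanishes for even $\ell\ne0$ and has modulus $2/(\pi|\ell|)$ for odd $\ell$. Using $\sum_{\ell\ {\rm odd}}\ell^{-2}=\pi^2/8$, one obtains
\begin{equation}
0\ \le\ F(\kappa)-\log^+x\ \le\ \frac\pi4\min(x,1/x)+2\nu\kappa^2 .
\end{equation}

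Every pole in $|k|\le\kappa$ contributes $1/2$ to $F(\sqrt e\,\kappa)-F(\kappa)$, and no pole contributes a negative amount. Therefore
\begin{align}
\langle n\rangle&\le \frac{\pi\sqrt e}{2}\,x+4e\,\nu\kappa^2 &&(x\le e^{-1/2}),\\
\langle n\rangle&\le 1+\frac{\pi}{2\sqrt e\,x}+4e\,\nu\kappa^2 &&(x>1).
\end{align}
The first line proves Eq.~(\ref{up}), which is trivial for larger $x$. For Eq.~(\ref{unique}), use
\begin{equation}
{\rm Prob}(n=1)\ge2\,{\rm Prob}(n\ge1)-\langle n\rangle ,
\end{equation}
together with ${\rm Prob}(n\ge1)\ge1-4/(\pi x)$ from Eq.~(\ref{tower}). The numerical constants follow from $8/\pi+\pi/(2\sqrt e)<3.5$ and $4e<11$. \hfill$\Box$

\medskip
The picture for a periodic tower is now simple. Suppose $|k_0|^2$ is much smaller than the level spacing $1/\nu$. For most bare masses there is no pole with $|s-s_{thr}|\ll|k_0|^2$. There is, for most bare masses, exactly one pole in a disc whose radius $\kappa^2$ lies well above $|k_0|^2$ and well below $1/\nu$. Equation (\ref{abound}) shows what favours this situation: a coupling to the new channel which is large compared with both the level spacing and the other widths. The real part $b$ must also be small, or be compensated by exchange forces.

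Three limitations should be kept in mind. Firstly, the results describe the variation of a parameter. They measure how natural a threshold state is, and do not predict one in a particular channel; no data have been fitted here. Secondly, the captured pole may lie on sheet IV, where it appears as a cusp. Placing it on sheet II needs extra information, such as $b>\kappa$ in Section 3.4. Thirdly, the threshold must be sharp and isolated. Unstable constituents, or a left-hand cut inside $H$, are not covered.

Within these limits, the locking proposed in Ref.~\cite{Bugg} follows from analyticity and unitarity once the averaged amplitude has a pole near threshold, and Eq.~(\ref{main}) gives its least possible efficiency.

\end{document}
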